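\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\sR}{\mathscr R}
\newcommand{\sT}{\mathscr T}
\newcommand{\Ner}{\mathcal N}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Hom}{\operatorname{Hom}}
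\newcommand{\Nv}{\mathrm Nv}

\title[Ribet points, Witt indices and returns]{Ribet points, Witt indices and returns of geometric divisibility sequences without congruence obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Silverman predicts that the denominator sequence of a Zariski-dense point on a semiabelian variety of dimension at least two takes its first value infinitely often. Nguyen-Dang proved this for certain torsion translates of Ribet points, by finding an integer $N>1$ that divides almost every reduction order. We prove it for a class of Ribet points of higher toric rank, with no hypothesis on the translation and with no need for such a divisor.

More precisely, let $A$ be an abelian variety of dimension $g$ over a number field, and let $\beta:A^\vee\to A$ be such that $\delta=\beta-\widehat\beta$ is an isogeny and $\Delta=(-1)^g\deg\delta$ is not a square. Let $P$ be any torsion translate of the Ribet point attached to $r>2g(g-1)$ independent points of $A^\vee$. Then $\dd_\Ner(\ell P)=\dd_\Ner(P)$ for all but $O(X^\theta)$ of the primes $\ell\le X$ inert in $\Q(\sqrt\Delta)$, where $\theta=(g-1)(1/g+2/r)<1$.

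In every dimension at least $16$ we construct a dense point over $\Q$ that satisfies Silverman's conjecture although its reduction orders take arbitrarily prescribed valuations at any finite set of primes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric divisibility sequences and reduction orders}

Let $G$ be a semiabelian variety over a number field $K$, with N\'eron lft-model $\Ner$, and let $P\in G(K)$ have infinite order. Pulling back the ideal of the identity section along $nP$ gives an ideal $\dd_\Ner(nP)$ of $\cO_K$. These ideals form Silverman's geometric divisibility sequence \cite{Sil05}. Over $\Q$ the positive generator is written $D_{nP}$.

We call $P$ \emph{dense} if $\Z P$ is Zariski dense in $G$, and ``almost all places'' means all but finitely many. At almost all places $v$ the reduction $\overline P_v$ has a finite order $d_v(P)$, and $v$ divides $\dd_\Ner(nP)$ exactly when $d_v(P)\mid n$. As in \cite{ND}, we consider the set of \emph{full return indices} and the \emph{exact-order spectrum},
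\[
 \sT(G,P)=\{n\ge1:\dd_\Ner(nP)=\dd_\Ner(P)\},\qquad
 \sR(G,P)=\{d_v(P)\}_v.
\]
The spectrum is well defined up to a finite set, and up to a finite set it consists of the indices that have a primitive divisor. On an elliptic curve it is cofinite \cite{Sil88,CH}.

Say that $m\ge1$ is \emph{locally admissible} for $P$ if, for every finite set $\Sigma$ of rational primes, there is a set of places of positive Dirichlet density on which
\[
 v_\ell(d_v(P))=v_\ell(m)\qquad(\ell\in\Sigma).
\]
Such an integer cannot be excluded from the spectrum by examining finitely many valuations. In this sense it meets no congruence obstruction. For a dense point on the product of an abelian variety and a torus, every integer is locally admissible by a theorem of Perucca \cite{Per}.

\subsection{The Ailon--Rudnick problem and Silverman's conjecture}

Let $a,b\ge2$ be multiplicatively independent integers with $\gcd(a-1,b-1)=1$. Ailon and Rudnick \cite{AR} conjectured that $\gcd(a^n-1,b^n-1)=1$ infinitely often. Silverman extended their conjecture to algebraic groups \cite[Conjecture~10]{Sil05}. He worked over $\Q$; we use the following form over number fields.

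\begin{conjecture}[Silverman]\label{conj}
If $\dim G\ge2$ and $P\in G(K)$ is dense, then $\sT(G,P)$ is infinite.
\end{conjecture}

Strong upper bounds for the terms are known. They are due to Bugeaud, Corvaja and Zannier for $\Gm^2$ \cite{BCZ} and to Levin for abelian surfaces \cite{Lev}, whose paper also reports recently announced proofs of Vojta's conjecture. Bounds of this kind do not give an exact return. For the analogue of Conjecture~\ref{conj} over function fields, see \cite{BCT}.

\subsection{Ribet points}

Let $A/K$ be an abelian variety, and let $G_q$ be the extension of $A$ by $\Gm$ with class $q\in A^\vee(K)$. A homomorphism $\beta:A^\vee\to A$ determines a point $R_\beta(q)\in G_q(K)$ above $\delta q$, where $\delta=\beta-\widehat\beta$. These points go back to Jacquinot and Ribet \cite{JR}, and we use the normalization of Bertrand and Edixhoven \cite{BE}. Nguyen-Dang found that they give cases of Conjecture~\ref{conj}.

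\begin{theorem}[{\cite[Theorem~1.4]{ND}}]\label{thm:ND}
Suppose that $\dim A\ge1$, that $\delta$ is an isogeny whose kernel has exponent $e_\delta$, and that $\delta q$ is dense. Let $t\in\Gm(K)$ have finite order $h$, and let $N_{\delta,t}$ be the least $N\ge1$ with $h\mid(e_\delta N)^2$. Then $P=R_\beta(q)+t$ is dense in $G_q$. If $N_{\delta,t}>1$, then $N_{\delta,t}$ divides almost every $d_v(P)$, and $\sT(G_q,P)$ contains all integers prime to a fixed modulus.
\end{theorem}

These returns come from a congruence obstruction: the indices are not locally admissible. The same holds for the more general criterion \cite[Proposition~2.7]{ND}, and neither result applies to an unshifted Ribet point. In the Ailon--Rudnick problem, on the other hand, every index is locally admissible. Our aim is to prove returns at locally admissible indices.

\subsection*{Main results}

We keep $A$ and $\beta$, drop the condition on $t$, and allow several parameters. Given $q_1,\dots,q_r\in A^\vee(K)$, put $q_{ii}=q_i$ and $q_{ij}=q_i+q_j$ for $i<j$, and set
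\begin{equation}\label{eq:R}
 R=\bigl(R_\beta(q_{ij})\bigr)_{i\le j}\in\prod_{i\le j}G_{q_{ij}}(K).
\end{equation}
For $r=1$ this is the point $R_\beta(q)$ above. We write $\overline d$ for upper natural density.

\begin{theorem}\label{thm:main}
Let $A/K$ have dimension $g\ge1$, and suppose that $\delta=\beta-\widehat\beta$ is an isogeny and that $(q_1,\dots,q_r)$ is dense in $(A^\vee)^r$. The Zariski closure $G$ of $\Z R$ is a geometrically nonsplit semiabelian variety of dimension $gr+r(r+1)/2$. For every torsion point $t\in G(K)$, including $t=0$, the point $P=R+t$ is dense in $G$.

Assume that $\Delta=(-1)^g\deg\delta$ is not a square in $\Q$ and that $r>2g(g-1)$, so that
\[
 \theta=(g-1)\Bigl(\frac1g+\frac2r\Bigr)<1.
\]
Then Conjecture~\ref{conj} holds for $(G,P)$. More precisely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\dd_\Ner(\ell P)=\dd_\Ner(P)$ for all but $O(X^\theta)$ of the primes $\ell\le X$ with $\bigl(\frac\Delta\ell\bigr)=-1$;
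\item $\#\bigl(\sT(G,P)\cap[1,X]\bigr)\gg X/\sqrt{\log X}$ as $X\to\infty$;
\item the spectrum satisfies
\[
 \overline d\bigl(\sR(G,P)\bigr)\le\frac2\pi\arcsin\sqrt{\frac{2g^2}{r+2g}}<1;
\]
\item if $g\ge2$ and $t=0$, then every integer prime to $2\deg\delta$ is locally admissible for $P$.
\end{enumerate}
\end{theorem}

The condition on $\Delta$ is automatic when $g$ is odd. It holds, for instance, for the Jacobian of any Picard curve with its automorphism of order three, so $A$ need not be of CM type. Parts (i)--(iii) also hold for every point, on any semiabelian variety, that maps to a nonzero multiple of $R$. By (iii), the Zsigmondy set has positive lower density, and this density tends to $1$ as $r\to\infty$.

The case $g=1$ is elementary. The substance of the theorem is the range $g\ge2$. There (iv) shows that no integer $N>1$ divides almost all $d_v(R)$, and that all the large primes in (i) are locally admissible for $R$.

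The proof has two steps. Suppose that $d_v(P)=\ell$ is a large prime. The group $\Gamma=\sum\Z q_i$ then reduces at $v$, up to a group of bounded order, to a totally isotropic subspace for the quadratic form $e_\ell(\beta x,x)$ on $A^\vee[\ell]$. At inert primes this form has Witt index $g-1$ rather than $g$, so the reduction has $O(\ell^{g-1})$ elements. Next, a zero estimate and a determinant show that $\Gamma$ has at most $Y$ elements modulo only $O(Y^{1/g+2/r})$ places. There are therefore too few places to account for all the inert primes.

Our second theorem gives examples over $\Q$ in which every index is locally admissible.

\begin{theorem}\label{thm:Q}
For every $d\ge16$ there are a geometrically nonsplit semiabelian variety $G/\Q$ of dimension $d$ and a dense point $P\in G(\Q)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every positive integer is locally admissible for $P$;
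\item $D_{\ell P}=D_P=1$ for all but $O(X^{5/6})$ of the primes $\ell\le X$ with $\ell\equiv2\pmod3$;
\item $D_{nP}=1$ for $\gg X/\sqrt{\log X}$ integers $n\le X$.
\end{enumerate}
\end{theorem}

We know of no earlier case of Conjecture~\ref{conj} with property (i). We also treat general tuples of Ribet points (Corollary~\ref{cor:general}) and obtain prime returns of density arbitrarily close to $1$ (Corollary~\ref{cor:CM}).

These results do not prove the conjecture for all Ribet points. If $\Delta$ is a square or $r\le2g(g-1)$, our exponent is at least $1$ and yields no returns. In particular, unshifted points with $r=1$ and $g\ge2$ are not covered. When Theorem~\ref{thm:ND} applies, it gives more returns than Theorem~\ref{thm:main}(ii). Without its hypothesis, however, the order $X/\sqrt{\log X}$ cannot be improved in general (Remark~\ref{rem:sharp}).

\medskip
\noindent\textbf{Organization.}
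Section~\ref{sec:criteria} counts places of small reduction and derives a return criterion. Section~\ref{sec:ribet} relates Ribet points to Witt indices and proves Theorem~\ref{thm:main}. Section~\ref{sec:examples} proves Theorem~\ref{thm:Q}.

\section{Denominator ideals and counting criteria}\label{sec:criteria}

Throughout, $k_v$ is the residue field at a finite place $v$ and $\Nv=\#k_v$. A place is \emph{good} if the groups, points and homomorphisms under discussion have good reduction there. Almost all places are good. At a good place, the order of a reduction is unchanged by finite extension of the ground field. Implied constants may depend on all the fixed data.

\subsection{The exceptional places}

The finitely many remaining places are handled as in \cite[Lemma~2.5]{ND}. We recall the argument.

\begin{lemma}\label{lem:local}
Let $P\in G(K)$ have infinite order, and let $S$ be a finite set of places outside which $v$ is good and $d_v(P)>1$. There is an integer $Q\ge1$ such that $n\in\sT(G,P)$ whenever $(n,Q)=1$ and $d_v(P)\nmid n$ for all $v\notin S$.
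\end{lemma}

\begin{proof}
At $v\notin S$, neither $P$ nor $nP$ reduces to the identity. For $v\in S$, let $Q$ be divisible by the residue characteristic, and by the order of $\overline P_v$ in $\Ner(k_v)$ if that order is finite. If $\overline P_v\ne0$, then $n\overline P_v\ne0$. If $\overline P_v=0$, then $[n]$ is an automorphism of the formal group at the identity, so the two ideals have the same valuation at $v$.
\end{proof}

\subsection{Places of small reduction}

For a subgroup $\Gamma$ of the Mordell--Weil group of an abelian variety, let $\Gamma_v$ be its reduction at a good place. When $\Gamma$ has rank $r$, the pigeonhole method of Matthews \cite{Mat} and Gupta--Murty \cite{GM} bounds the number of $v$ with $\#\Gamma_v\le Y$ by $O(Y^{1+2/r})$. We need a bound that improves with the dimension.

We use an interpolation determinant in the sense of Laurent. Waldschmidt \cite{Wal} applies such a determinant on an abelian variety at a single prime. Here we add up the contributions of many primes, as in Gallagher's larger sieve \cite{Gal} and Salberger's global determinant method.

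The nonvanishing comes from the following case of the zero estimates of Masser--W\"ustholz \cite{MW} and Philippon \cite[Th\'eor\`eme~2.1]{Phi}.

\begin{theorem}[Zero estimate]\label{thm:zero}
Let $B\subset\mathbf P^N$ be a complex abelian variety of dimension $g\ge1$. There is a constant $c_0>0$ with the following property. Let $\Omega\subset B(\mathbf C)$ be a finite set containing $0$. Suppose that a form of degree $D\ge1$ vanishes on all sums of $g$ elements of $\Omega$, but not identically on $B$. Then, for some abelian subvariety $B'\ne B$, the image of $\Omega$ in $B/B'$ has at most $c_0D^{g-\dim B'}$ elements.
\end{theorem}

\begin{proposition}\label{prop:count}
Let $B/K$ be an abelian variety of dimension $g\ge1$. Let $\Gamma\subset B(K)$ be free of rank $r\ge1$, and assume that each nonzero element of $\Gamma$ is dense. Then, for $Y\ge1$,
\[
 \sum_{\substack{v\ \mathrm{good}\\ \#\Gamma_v\le Y}}\log\Nv\ll Y^{1/g+2/r}.
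\]
\end{proposition}

\begin{proof}
Fix an embedding $B\subset\mathbf P^N_K$. We may discard the finitely many places at which it does not extend to the abelian scheme. Choose a basis $\gamma_1,\dots,\gamma_r$ of $\Gamma$, and put
\[
 \Gamma(M)=\Bigl\{\sum m_i\gamma_i:0\le m_i\le M\Bigr\}.
\]
Take
\[
 D=\bigl\lceil(2\,g!\,Y)^{1/g}\bigr\rceil\ll Y^{1/g},\qquad
 M=\bigl\lceil(c_0D^g)^{1/r}\bigr\rceil\ll Y^{1/r}.
\]
Let $\mu_1,\dots,\mu_J$ be monomials forming a basis of the degree $D$ part of the homogeneous coordinate ring of $B$. Some $g+1$ coordinates are algebraically independent in this ring, so
\[
 2Y\le\binom{D+g}{g}\le J\le(D+1)^N.
\]

By hypothesis, $\Gamma$ injects into $B/B'$ for every proper abelian subvariety $B'$. Since $\#\Gamma(M)>c_0D^g$, Theorem~\ref{thm:zero} shows that no nontrivial combination of the $\mu_i$ vanishes on $\Gamma(gM)$. Hence there are points $z_1,\dots,z_J\in\Gamma(gM)$, with coordinate vectors $\mathbf z_j\in K^{N+1}$, such that
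\[
 \Theta=\det\bigl(\mu_i(\mathbf z_j)\bigr)\ne0.
\]

Use the normalized absolute values $\|\cdot\|_v$ of the product formula, and the maximum norm on vectors. The ratio
\[
 \rho_v=\|\Theta\|_v\prod_{j}\|\mathbf z_j\|_v^{-D}
\]
does not depend on the scaling of the $\mathbf z_j$. It is at most $1$ at finite places and at most $(J!)^{[K_v:\mathbf R]}$ at infinite places.

Suppose that $\#\Gamma_v\le Y$, and scale each $\mathbf z_j$ to have norm $1$ at $v$. Points with the same reduction give proportional columns modulo $v$. The reduced matrix therefore has rank at most $Y\le J/2$. By the theory of elementary divisors, $\rho_v\le\Nv^{-J/2}$.

Let $h$ be the absolute logarithmic height. The product formula now gives
\[
 \frac J2\sum_{\#\Gamma_v\le Y}\log\Nv
 \le[K:\Q]\Bigl(D\sum_jh(z_j)+\log J!\Bigr).
\]
Comparison with the N\'eron--Tate height gives $h(z_j)\ll M^2$. The sum over $v$ is thus $\ll DM^2+\log J\ll Y^{1/g+2/r}$.
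\end{proof}

\subsection{A return criterion}

A \emph{Chebotarev set} is a set of rational primes which, up to finitely many elements, is defined by a nonempty union of Frobenius classes in a Galois number field. For such a set $\cL$, of density $\alpha$, let $\cM(\cL)$ be the set of squarefree integers whose prime factors all lie in $\cL$. The Landau--Selberg--Delange theorem (see \cite[\S\S1--2]{Ser}) gives
\begin{equation}\label{eq:LSD}
 \#\bigl(\cM(\cL)\cap[1,X]\bigr)\sim c(\cL)\,X(\log X)^{\alpha-1},\qquad c(\cL)>0.
\end{equation}
Deleting a prime $\ell$ from $\cL$ divides $c(\cL)$ by $1+1/\ell$.

To produce returns it is enough that the spectrum be thin inside $\cM(\cL)$.

\begin{proposition}\label{prop:criterion}
Let $P\in G(K)$ have infinite order, and let $\cL$ be a Chebotarev set of density $\alpha$. Suppose that $\mathcal B=\sR(G,P)\cap\cM(\cL)$ has $O(X^\theta)$ elements up to $X$, where $0\le\theta<1$. Then all but $O(X^\theta)$ of the primes $\ell\le X$ in $\cL$ belong to $\sT(G,P)$, and
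\[
 \#\bigl(\sT(G,P)\cap[1,X]\bigr)\gg X(\log X)^{\alpha-1}\qquad(X\to\infty).
\]
\end{proposition}

\begin{proof}
Take $S$ and $Q$ as in Lemma~\ref{lem:local}, and define the spectrum using the places outside $S$. A prime of $\cL$ that neither divides $Q$ nor lies in $\mathcal B$ is a return index. This proves the first assertion.

Fix $y>2Q$, and let $\cL_y$ consist of the primes of $\cL$ exceeding $y$. By \eqref{eq:LSD} and Mertens' theorem, for large $X$,
\begin{equation}\label{eq:sifted}
 \#\bigl(\cM(\cL_y)\cap[1,X]\bigr)\ge\frac{c_1}{\log y}\,X(\log X)^{\alpha-1},
\end{equation}
with $c_1>0$ independent of $y$. An element of $\cM(\cL_y)$ that is not a return index has the form $dm$ with $d\in\mathcal B$, $d>y$ and $m\in\cM(\cL)$.

Partial summation gives $\sum_{d\in\mathcal B,\,d>z}1/d\ll z^{\theta-1}$. We count the values of $m$ by \eqref{eq:LSD} when $d\le\sqrt X$, and trivially otherwise. The number of products $dm\le X$ is then
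\[
 \ll y^{\theta-1}X(\log X)^{\alpha-1}+X^{(1+\theta)/2},
\]
uniformly in $y$. For a large fixed $y$ and all large $X$, this is less than half of the right side of \eqref{eq:sifted}.
\end{proof}

\section{Ribet systems and applications}\label{sec:ribet}

\subsection{Ribet sections and quadratic forms}

We use the following result of Bertrand and Edixhoven \cite[Propositions~3.1 and~3.3]{BE}. Let $A$ be an abelian scheme over any base, let $\beta:A^\vee\to A$ be a homomorphism, and put $\delta=\beta-\widehat\beta$. The Poincar\'e torsor has a unique section $x\mapsto R_\beta(x)\in G_x$ over the graph of $\delta$ with value $1$ at the origin. It commutes with base change, and for every $m\ge1$,
\begin{equation}\label{eq:BE}
 [m]R_\beta(x)=e_m(\beta x,x)\qquad(x\in A^\vee[m]).
\end{equation}
Here $e_m$ is the Weil pairing, with values in $\Gm\subset G_x$.

Now let $A$ be defined over $K\subset\mathbf C$, and put $\Lambda=H_1(A^\vee(\mathbf C),\Z)$. The Weil pairings are induced by a perfect pairing $\langle\ ,\ \rangle:H_1(A(\mathbf C),\Z)\times\Lambda\to\Z$. Define the integral quadratic form
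\[
 \Phi_\beta(x)=\langle\beta x,x\rangle\qquad(x\in\Lambda).
\]
For $x\in A^\vee[m]=\Lambda/m\Lambda$, the condition $e_m(\beta x,x)=1$ means $\Phi_\beta(x)\equiv0\pmod m$. At a good place $v\nmid m$, we identify $A^\vee[m]$ with its reduction by choosing a place of $\overline K$ above $v$. This respects homomorphisms and Weil pairings.

The identity \eqref{eq:BE} translates orders of reductions into isotropy.

\begin{lemma}\label{lem:isotropy}
Let $q\in A^\vee(K)$, let $\ell$ be a prime, and let $v\nmid\ell$ be good. Suppose that the $\ell$-primary component $x$ of $\overline q_v$ is killed by $\ell^a$, where $a\ge0$. Then
\[
 v_\ell\bigl(d_v(R_\beta(q))\bigr)\le a
 \quad\Longleftrightarrow\quad
 e_{\ell^a}(\beta x,x)=1.
\]
\end{lemma}

\begin{proof}
Choose $n$ prime to $\ell$ such that $\ell^an$ kills $\overline q_v$. Then $n\overline q_v=nx$. By \eqref{eq:BE} and the compatibility of Weil pairings,
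\[
 [\ell^an^2]R_\beta(\overline q_v)
 =e_{\ell^an}(\beta\overline q_v,\overline q_v)^n
 =e_{\ell^a}(\beta x,x)^{n^2}.
\]
The inequality in the statement holds exactly when this element has order prime to $\ell$, that is, when $e_{\ell^a}(\beta x,x)=1$.
\end{proof}

Given $\beta_1,\dots,\beta_s:A^\vee\to A$, define their \emph{Witt index} $w(\ell)$ to be the largest dimension of an $\F_\ell$-subspace of $A^\vee[\ell]$ on which all the $\Phi_{\beta_a}$ vanish. For a single homomorphism it is determined by $\Delta$.

\begin{lemma}\label{lem:witt}
Let $\dim A=g$, let $\delta=\beta-\widehat\beta$ be an isogeny, and put $\Delta=(-1)^g\deg\delta$. For $\ell\nmid2\deg\delta$, the Witt index of $\beta$ is $g$ if $\bigl(\frac\Delta\ell\bigr)=1$ and $g-1$ otherwise.
\end{lemma}

\begin{proof}
We have $\langle\beta y,x\rangle=-\langle\widehat\beta x,y\rangle$, the sign being the one that makes Riemann forms alternating. The polar form of $\Phi_\beta$ is therefore $\langle\delta x,y\rangle$, whose determinant is $\pm\deg\delta$. On $\Lambda\otimes\mathbf R$ this symmetric form is invariant under the complex structure. Its negative index is thus even, so the determinant is $\deg\delta$.

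A nondegenerate quadratic space of dimension $2g$ over $\F_\ell$ has Witt index $g$ if $(-1)^g$ times its determinant is a square, and $g-1$ otherwise.
\end{proof}

The same invariant controls torsion at the residue characteristic.

\begin{lemma}\label{lem:prank}
For any $\beta_1,\dots,\beta_s$ and any good place $v\mid\ell$, the group $A^\vee(\overline k_v)[\ell]$ has dimension at most $w(\ell)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the abelian scheme extending $A$ over the completed local ring at $v$. The reductions of $A$ and $A^\vee$ are isogenous, so they have the same $\ell$-rank $f$. The \'etale quotient $\mathcal A[\ell]/\mathcal A[\ell]^0$ has order $\ell^f$. Its Cartier dual is a subgroup scheme $W\subset\mathcal A^\vee[\ell]$ orthogonal to $\mathcal A[\ell]^0$.

Being of multiplicative type and of $\ell$-power order, $W$ is connected. Each $\beta_a$ therefore maps $W$ into $\mathcal A[\ell]^0$. Hence every $\Phi_{\beta_a}$ vanishes on the $f$-dimensional space $W(\overline K_v)$.
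\end{proof}

\subsection{Ribet systems and Zariski density}

The following notion covers both \eqref{eq:R} and the examples over $\Q$.

\begin{definition}\label{def:system}
A \emph{Ribet system} over $K$ consists of a nonzero abelian variety $C$, a dense point $c\in C(K)$, and homomorphisms of abelian varieties
\[
 u_j:C\to A_j^\vee,\qquad\beta_j:A_j^\vee\to A_j\qquad(1\le j\le k).
\]
We require that each $\delta_j=\beta_j-\widehat\beta_j$ be an isogeny, that $(u_1,\dots,u_k)$ be injective, and that the maps $\widehat u_j\delta_ju_j:C\to C^\vee$ be linearly independent over $\Z$.

Put $\varphi=(\delta_ju_j)_j:C\to\prod A_j$. The \emph{group} of the system is the inverse image $G$ of $\varphi(C)$ in $\prod G_{u_jc}$. Its \emph{Ribet point} is $R=(R_{\beta_j}(u_jc))_j\in G(K)$.
\end{definition}

The map $\varphi$ has finite kernel, and $G$ is an extension of $\varphi(C)$ by $\Gm^k$. The next lemma is a higher-rank counterpart of \cite[Lemma~3.7]{ND}.

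\begin{lemma}\label{lem:dense}
The group $G$ has dimension $\dim C+k$ and has no nontrivial character over $\overline K$. In particular it is geometrically nonsplit. For every torsion point $t$ of $G$, the point $R+t$ is dense.
\end{lemma}

\begin{proof}
Push $G$ out along a nonzero character $(n_j)$ of $\Gm^k$, and pull the result back along $\varphi$. We obtain an extension of $C$ with class
\[
 \sum_jn_j\widehat u_j\widehat\delta_j(u_jc)=-\Bigl(\sum_jn_j\widehat u_j\delta_ju_j\Bigr)c.
\]
This class is nonzero, because a nonzero homomorphism cannot kill a dense point. Thus no nonzero character of $\Gm^k$ extends to $G$. Every character of $G$ therefore factors through $\varphi(C)$ and is trivial.

Let $H$ be the closure of $\Z(R+t)$. The projection of $R+t$ is a torsion translate of $\varphi(c)$, so $H$ surjects onto $\varphi(C)$. Then $G/H$ is a quotient of $\Gm^k$ without nontrivial characters, and so $H=G$.
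\end{proof}

Let $Z$ be a point of a semiabelian variety $H$ over any number field. We say that $Z$ \emph{dominates} $R$ if $f(Z)=b_0R$ for some homomorphism $f:H\to G$ over $\overline\Q$ and some integer $b_0\ge1$. Every torsion translate of $R$ dominates $R$. When studying the spectrum of $Z$, we may enlarge $K$ so that $H$, $Z$ and $f$ are defined over it.

\begin{lemma}\label{lem:dominate}
If $Z$ dominates $R$, there is an integer $b\ge1$ such that the following hold for almost all $v$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The integer $b\,d_v(Z)$ kills $\overline c_v$.
\item Let $\ell$ be a prime with $\ell\nmid b$, $v\nmid\ell$ and $\ell^2\nmid d_v(Z)$. Then the $\ell$-primary component $x$ of $\overline c_v$ lies in $C[\ell]$, and $\Phi_{\beta_j}(u_jx)\equiv0\pmod\ell$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varphi':\prod A_j\to C$ with $\varphi'\varphi=[b_1]$ and $b_1\ge1$, and put $b=b_0b_1$. At a good place, $b_0d_v(Z)$ kills $\overline R_v$ and hence $\varphi(\overline c_v)$. This gives (i). Part (ii) follows from Lemma~\ref{lem:isotropy} with $a=1$, applied to each coordinate of $R$.
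\end{proof}

\subsection{The arithmetic return theorem}\label{sec:arith}

Let $A/K$ have dimension $g\ge1$. Let $\beta_1,\dots,\beta_s:A^\vee\to A$ be such that the maps $\delta_a=\beta_a-\widehat\beta_a$ are linearly independent isogenies. Let $c=(q_1,\dots,q_r)$ be a dense $K$-point of $C=(A^\vee)^r$, and put
\[
 u_{ii}(x)=x_i,\qquad u_{ij}(x)=x_i+x_j\quad(i<j).
\]
Then $\widehat u_{ij}\delta_au_{ij}=S_{ij}\otimes\delta_a$, where the $S_{ij}$ form a basis of the symmetric $r\times r$ matrices. The pairs $(u_{ij},\beta_a)$ therefore form a Ribet system with $k=sr(r+1)/2$. Let $R$ be its Ribet point. For $s=1$ this is \eqref{eq:R}.

We can now combine isotropy with the count of places.

\begin{theorem}\label{thm:witt}
Let $\cL$ be a Chebotarev set of density $\alpha$, and suppose that the Witt index of $\beta_1,\dots,\beta_s$ is at most $w$ at all primes of $\cL$. Assume that
\[
 \theta=w\Bigl(\frac1g+\frac2r\Bigr)<1.
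\]
Let $Z$ be a point of a semiabelian variety $H$ over a number field, and suppose that $Z$ dominates $R$. Then $\sT(H,Z)$ contains all but $O(X^\theta)$ of the primes $\ell\le X$ in $\cL$, and it contains $\gg X(\log X)^{\alpha-1}$ integers up to $X$.
\end{theorem}

\begin{proof}
Put $\Gamma=\sum\Z q_i\subset A^\vee(K)$. A nontrivial integer combination of the $q_i$ is the image of $c$ under a surjective homomorphism, so it is dense. Thus $\Gamma$ has rank $r$ and satisfies the hypothesis of Proposition~\ref{prop:count}.

Take $b$ and $v$ as in Lemma~\ref{lem:dominate}, and put $n=d_v(Z)$. Write $n=n_0n_1$, where $n_1$ is the product of the primes $\ell\nmid b$ with $v_\ell(n)=1$. The group $\Gamma_v$ is killed by $bn$. Its part of order prime to $n_1$ therefore has at most $(bn_0)^{2g}$ elements.

Let $\ell\mid n_1$. The $\ell$-primary part of $\Gamma_v$ is killed by $\ell$ and is spanned by the $\ell$-primary components $x_i$ of the reductions of the $q_i$. If $v\nmid\ell$, Lemma~\ref{lem:dominate} shows that each $\Phi_{\beta_a}$ vanishes at all the $x_i$ and $x_i+x_j$, hence on their span. This span thus has dimension at most $w(\ell)$. If $v\mid\ell$, Lemma~\ref{lem:prank} gives the same bound. Consequently
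\begin{equation}\label{eq:size}
 \#\Gamma_v\le(bn_0)^{2g}\prod_{\ell\mid n_1}\ell^{w(\ell)}.
\end{equation}

Delete the prime factors of $b$ from $\cL$. If $n\in\cM(\cL)$ and $n\le X$, then $n_0=1$ and $\#\Gamma_v\le b^{2g}X^w$. By Proposition~\ref{prop:count}, this happens for only $O(X^\theta)$ places. Hence $\sR(H,Z)\cap\cM(\cL)$ has $O(X^\theta)$ elements up to $X$. Proposition~\ref{prop:criterion}, applied over the original field of definition of $Z$, completes the proof.
\end{proof}

\begin{proof}[Proof of the geometric assertions and of \textup{(i)} and \textup{(ii)} in Theorem~\ref{thm:main}]
The geometric assertions are Lemma~\ref{lem:dense}. Since $\Delta$ is not a square, the odd primes with $\bigl(\frac\Delta\ell\bigr)=-1$ form a Chebotarev set of density $1/2$. Lemma~\ref{lem:witt} allows us to apply Theorem~\ref{thm:witt} with $s=1$, $w=g-1$ and $Z=P$.
\end{proof}

\begin{remark}\label{rem:sharp}
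Take $g=r=1$ and $t=0$, so that $A$ has complex multiplication by $\Q(\sqrt\Delta)$. Streng's theorem \cite{Str} gives a primitive divisor for all but finitely many invertible ideals of the endomorphism ring. For each large split prime $\ell$ there is thus a good place where $\overline q_v$ is nonzero and killed by a prime ideal above $\ell$. There $\beta\overline q_v\in\Z\overline q_v$, so \eqref{eq:BE} gives $d_v(R)=\ell$. No return index then has a large split prime factor, and there are only $O(X/\sqrt{\log X})$ return indices up to $X$.
\end{remark}

The particular choice of coordinates in \eqref{eq:R} is not essential.

\begin{corollary}\label{cor:general}
Keep all the hypotheses of Theorem~\ref{thm:main}, assume $g\ge3$, and put $k=2\dim C=2gr$. For all $(\beta'_1,\dots,\beta'_k)\in\Hom(C,C^\vee)^k$ outside a proper Zariski-closed subset of $\Hom(C,C^\vee)^k\otimes\Q$, the pairs $(\mathrm{id}_C,\beta'_j)$ form a Ribet system. Every point dominating its Ribet point satisfies Theorem~\ref{thm:main}\textup{(i)} and~\textup{(ii)}.
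\end{corollary}

\begin{proof}
The conditions of Definition~\ref{def:system} are Zariski open. Each can be met, because $\delta^{\oplus r}$ is an isogeny and $k\le r(r+1)/2$.

As $\beta'$ varies, the forms $\Phi_{\beta'}$ span a linear system of quadrics on $\mathbf P^{k-1}$. Its base locus is the common zero set of $k$ general members. The system contains each $\Phi_\beta\circ u_{ij}$. By the Nullstellensatz, for all large $\ell$, a common zero of the $\Phi_{\beta'_j}$ modulo $\ell$ is a zero of every $\Phi_\beta\circ u_{ij}$. After enlarging $b$, the proof of Theorem~\ref{thm:witt} applies unchanged.
\end{proof}

Using several forms enlarges the set of prime returns. Let $F$ be a CM field of degree $2s$ with maximal real subfield $F^+$. Suppose that a conjugation-stable order $\cO\subset F$ acts on $A^\vee$. Let $\lambda:A^\vee\to A$ be a polarization whose Rosati involution induces complex conjugation on $F$. Take $\beta_a=\lambda\xi_a$, where $\xi_1,\dots,\xi_s$ is a basis of the purely imaginary elements of $\cO$. Then $\delta_a=2\lambda\xi_a$.

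\begin{corollary}\label{cor:CM}
In this situation, assume that $\nu=g/s$ is odd and that $r>2g(\nu-1)$. Let $\cL$ be the set of sufficiently large primes $\ell$ such that every prime of $F^+$ above $\ell$ is inert in $F$. Then Theorem~\ref{thm:witt} applies with $w=g-s$. If $F/\Q$ is cyclic of $2$-power degree, the prime return indices have lower density at least $1-1/[F:\Q]$ among the primes.
\end{corollary}

\begin{proof}
The set $\cL$ is a Chebotarev set, since it contains the large primes whose Frobenius is complex conjugation. Fix $\ell\in\cL$ and put $\psi(x,y)=\langle\lambda x,y\rangle$ on $A^\vee[\ell]$. This form is alternating and nondegenerate, and $\psi(\xi x,y)=\psi(x,\overline\xi y)$.

Suppose that all the $\Phi_{\beta_a}$ vanish on a subspace $U$. Polarizing gives $\psi(\xi U,U)=0$ for every imaginary $\xi\in\cO/\ell$. This property persists when $U$ is replaced by its span over the real elements of $\cO/\ell$. We may thus write $U=\bigoplus U_{\mathfrak l}\subset\bigoplus V_{\mathfrak l}=A^\vee[\ell]$, where $\mathfrak l$ runs over the primes of $F^+$ above $\ell$.

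The space $V_{\mathfrak l}$ has dimension $\nu$ over the quadratic extension of the residue field $\F_{\mathfrak l}$. On it, $\psi$ is the trace of a nondegenerate alternating $\F_{\mathfrak l}$-bilinear form $\psi_{\mathfrak l}$. Let $\xi$ be a nonzero imaginary element of the quadratic extension. The symmetric form $\psi_{\mathfrak l}(\xi x,y)$ vanishes on $U_{\mathfrak l}$ and has determinant $(-\xi^2)^\nu$ up to squares. Since $\xi^2$ is a nonsquare in $\F_{\mathfrak l}$ and $\nu$ is odd, its Witt index is $\nu-1$. Hence $\dim_{\F_\ell}U\le s(\nu-1)=g-s$. The inequality $\theta<1$ is equivalent to $r>2g(\nu-1)$.

In the cyclic case, every nontrivial decomposition group contains complex conjugation. So $\cL$ contains all large primes that do not split completely in $F$.
\end{proof}

\subsection{Primitive divisors and densities}

The bound \eqref{eq:size} also controls integers with split prime factors, provided that their inert part is large.

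\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Take $b$ divisible by $2\deg\delta$, and write each integer as $n=n_0n_1$ as before. Let $n^-$ be the largest divisor of $n$ composed of odd primes with $\bigl(\frac\Delta\ell\bigr)=-1$. If $n=d_v(P)$, then \eqref{eq:size} and Lemma~\ref{lem:witt} give
\[
 \#\Gamma_v\le b^{2g}n_0^{2g+1}\,n^g/n^-.
\]
Fix $T\ge1$ and $\eta$ with $2g^2/(r+2g)<\eta<1$. Then $(g-\eta)(1/g+2/r)<1$. By Proposition~\ref{prop:count}, only $o(X)$ elements $n\le X$ of the spectrum satisfy both $n_0\le T$ and $n^->X^\eta$.

In $n_0$, no prime not dividing $b$ occurs with exponent one. The sum of $1/n_0$ over all possible values of $n_0$ therefore converges. Hence the upper density of the integers with $n_0>T$ tends to zero as $T\to\infty$.

It remains to count the $n\le X$ with $n^-\le X^\eta$. Let $M^-(X)$ and $M^+(X)$ count the integers up to $X$ with $n^-=n$ and with $n^-=1$, respectively. By the Landau--Selberg--Delange theorem, $M^\pm(X)\sim c^\pm X/\sqrt{\log X}$. The two Dirichlet series have product $\zeta(s)$, and the gamma function takes the value $\sqrt\pi$ at $1/2$, so $c^+c^-=1/\pi$. Partial summation yields
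\[
 \sum_{\substack{a\le X^\eta\\ a^-=a}}M^+(X/a)
 \sim\frac X\pi\int_0^\eta\frac{du}{\sqrt{u(1-u)}}
 =\frac{2X}\pi\arcsin\sqrt\eta.
\]
Now let $T\to\infty$, and let $\eta$ decrease to $2g^2/(r+2g)$.
\end{proof}

\subsection{Absence of congruence obstructions}

We use the following result of Perucca \cite[Proposition~4.1 of the arXiv version]{Per}.

\begin{proposition}[Perucca]\label{prop:perucca}
Let $c$ be a dense $K$-point on a nonzero product of an abelian variety and a torus. Let $x$ be a torsion point defined over a finite extension $K'/K$, and let $\Sigma$ be a finite set of primes. There is a set of places of $K$ of positive Dirichlet density, each lying below a place of $K'$ where $c-x$ has order prime to every $\ell\in\Sigma$.
\end{proposition}

It reduces local admissibility to the existence of an isotropic torsion point.

\begin{lemma}\label{lem:admissible}
Consider a Ribet system and an integer $m\ge1$. Suppose that there is $x\in C[m]$ such that $\varphi(x)$ has order $m$ and $\Phi_{\beta_j}(u_jx)\equiv0\pmod m$ for all $j$. Then $m$ is locally admissible for $R$.
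\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:perucca} to $c$ and $x$. Let $v'$ be one of the resulting places of $K'$, assumed good and not above a prime of $\Sigma$. For $\ell\in\Sigma$, the reductions of $c$ and $x$ at $v'$ have the same $\ell$-primary component. Lemma~\ref{lem:isotropy} with $a=v_\ell(m)$ gives $v_\ell(d_{v'}(R))\le v_\ell(m)$. The reverse inequality holds because $R$ projects to $\varphi(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv)}]
Let $m$ be prime to $2\deg\delta$. Modulo each prime factor of $m$, the form $\Phi_\beta$ is nondegenerate and has Witt index at least $g-1\ge1$. Hensel's lemma and the Chinese remainder theorem give $y\in A^\vee[m]$ of order $m$ with $\Phi_\beta(y)\equiv0\pmod m$. The point $\delta y$ also has order $m$. Apply Lemma~\ref{lem:admissible} to $x=(y,0,\dots,0)$.
\end{proof}

\section{Explicit arithmetic examples}\label{sec:examples}

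\subsection{A system attached to the rational normal quintic}

Elkies and Rogers \cite[\S5]{ER} give the minimal equation
\[
 E:\quad y^2+y=x^3+24514990441382
\]
together with six independent rational points:
\begin{align*}
 Q_0&=(100092,\,32051170),& Q_1&=(-6798,\,4919434),\\
 Q_2&=(-22338,\,3656314),& Q_3&=(43672,\,10383069),\\
 Q_4&=(-11988,\,4774114),& Q_5&=(126720,\,45380386).
\end{align*}
Let $\omega=(-1+\sqrt{-3})/2$. Over $L=\Q(\omega)$, the curve has endomorphism ring $\Z[\omega]$. Adding a $\Z[\omega]$-linear relation among the $Q_i$ to its conjugate, and subtracting it from its conjugate, shows that the relation is trivial. Hence $c=(Q_0,\dots,Q_5)$ is dense in $C=E^6$.

Identify each power of $E$ with its dual by the product polarization. The dual of a matrix over $\Z[\omega]$ is then its conjugate transpose. Consider the quadratic forms
\[
 f_j=T_{j-1}T_{j+1}-T_j^2\quad(1\le j\le4),\qquad f_5=T_0T_5-T_1T_4.
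\]
We define ten pairs $(u,\beta)$ over $L$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $1\le i\le5$, take $u(x)=(x_0,x_i)$ and $\beta(y,z)=(z,0)$. This is the symplectic block of \cite{ND}, and $\delta$ is an isomorphism.
\item For $1\le j\le5$, let $u$ be the projection onto the variables occurring in $f_j$, and let $S_j$ be the Hessian matrix of $f_j$ in those variables. Take $\beta=\omega S_j$. Then $\delta=\sqrt{-3}\,S_j$ is an isogeny.
\end{enumerate}
The maps $\widehat u\delta u$ are five independent alternating integer matrices and $\sqrt{-3}$ times five independent symmetric ones. We thus have a Ribet system, whose group has dimension $16$. Let $R$ be its Ribet point.

Put $\kappa(y)=\langle\omega y,y\rangle$. The forms $\Phi_\beta\circ u$ of type (a) are $\langle x_i,x_0\rangle$. The $j$th form of type (b) takes the value
\begin{equation}\label{eq:value}
 2f_j(a_0,\dots,a_5)\,\kappa(y)\quad\text{at}\quad x=(a_0y,\dots,a_5y),\qquad a_i\in\Z.
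\end{equation}

At inert primes these equations force a Hankel matrix to have rank at most one. Passing from algebraic relations to matrices of small rank is a standard device in transcendence theory; compare \cite{Roy}.

\begin{lemma}\label{lem:hankel}
Let $\ell\equiv5\pmod6$ be prime, and let $x\in E[\ell]^6$ be a common zero of the ten forms. Then the vectors $(x_i,x_{i+1},x_{i+2})$, for $0\le i\le3$, span an $\F_\ell$-space of dimension at most one.
\end{lemma}

\begin{proof}
The endomorphism $\omega$ has no eigenvalue in $\F_\ell$, so $\kappa(y)\ne0$ for every nonzero $y\in E[\ell]$.

If $1\le j\le4$ and $x_{j-1}=0$, the $j$th form of type (b) equals $-2\kappa(x_j)$. So $x_0=0$ implies $x_1=\dots=x_4=0$, and then only the last vector can be nonzero.

If $x_0\ne0$, the forms of type (a) give $x_i=a_ix_0$ with $a_i\in\F_\ell$ and $a_0=1$. By \eqref{eq:value}, all the $f_j(a)$ vanish. If $a_1\ne0$, then $f_1,\dots,f_4$ give $a_i=a_1^i$ by induction. If $a_1=0$, then $f_1,f_3,f_4,f_5$ give in turn $a_2=a_3=a_4=a_5=0$. In both cases all four vectors are multiples of the first.
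\end{proof}

\begin{proposition}\label{prop:example}
Let $Z$ be a point of a semiabelian variety $H$ over a number field, and suppose that $Z$ dominates $R$. Then $\sT(H,Z)$ contains all but $O(X^{5/6})$ of the primes $\ell\le X$ with $\ell\equiv2\pmod3$, and it contains $\gg X/\sqrt{\log X}$ integers up to $X$.
\end{proposition}

\begin{proof}
Let $\Gamma\subset E^3(\Q)$ be generated by $\gamma_i=(Q_i,Q_{i+1},Q_{i+2})$ for $0\le i\le3$. The point $\sum m_i\gamma_i$ is the image of $c$ under
\[
 \begin{pmatrix}
 m_0&m_1&m_2&m_3&0&0\\
 0&m_0&m_1&m_2&m_3&0\\
 0&0&m_0&m_1&m_2&m_3
 \end{pmatrix}.
\]
This matrix has rank three unless it is zero. Thus $\Gamma$ has rank four, and its nonzero elements are dense in $E^3$.

Take $b$ as in Lemma~\ref{lem:dominate}, and let $\cL$ be the set of primes $\ell\equiv5\pmod6$ not dividing $b$. Suppose that $v$ is good and that $n=d_v(Z)$ lies in $\cM(\cL)$. Then $bn$ kills $\Gamma_v$. Let $\ell\mid n$. If $v\nmid\ell$, Lemmas~\ref{lem:dominate} and~\ref{lem:hankel} show that the $\ell$-primary part of $\Gamma_v$ has order at most $\ell$. If $v\mid\ell$, that part is trivial, because $E$ is supersingular at $v$. Hence $\#\Gamma_v\le b^6n$.

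By Proposition~\ref{prop:count}, the number of such places with $n\le X$ is $O(X^{1/3+2/4})=O(X^{5/6})$. Apply Proposition~\ref{prop:criterion} with $\alpha=1/2$.
\end{proof}

\subsection{Quadratic descent and examples over \texorpdfstring{$\Q$}{Q}}

It remains to descend $R$ to $\Q$ and to raise the dimension. For the second step we adjoin split toric factors, as in \cite{ND}.

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
All ten groups $G_{uc}$, and the five coordinates of $R$ of type (a), are defined over $\Q$. In type (b), the Galois conjugate of $\beta$ is $\overline\omega S_j=\widehat\beta$. The sum $R_\beta+R_{\widehat\beta}$ is a morphism from an abelian variety to $\Gm$ with value $1$ at the origin, so it is trivial. Conjugation therefore sends $R_\beta(uc)$ to its negative. This makes it a rational point on the quadratic twist of $G_{uc}$ by $L/\Q$.

Thus $R$ is a rational point on a $\Q$-form of $\prod G_{uc}$. Let $G_0/\Q$ be the Zariski closure of $\Z R$ in that form. By Lemma~\ref{lem:dense}, $G_0$ is a semiabelian variety of dimension $16$ and toric rank $10$, with no nontrivial geometric characters.

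Let $\mathbf p$ be a tuple of $d-16$ distinct primes, and put
\[
 G=G_0\times\Gm^{d-16},\qquad P=(R,\mathbf p).
\]
All geometric characters of $G$ come from the second factor, so $G$ is geometrically nonsplit. The closure of $\Z P$ surjects onto the abelian quotient, so the quotient of $G$ by this closure is a torus. No nontrivial character kills $\mathbf p$. The quotient is therefore trivial, and $P$ is dense.

A homomorphism $G\to E$ over $\Q$ sends $P$ to $Q_1$, and it extends to the N\'eron models. Since $Q_1$ is integral on a minimal equation, it never meets the identity section. Hence $D_P=1$. Parts (ii) and (iii) now follow from Proposition~\ref{prop:example}.

For (i), let $y\in E(\overline\Q)$ have order $m$, and put $x=(y,\dots,y)\in E^6$. The forms of type (a) vanish at $x$ modulo $m$ because the pairing is alternating. Those of type (b) vanish by \eqref{eq:value}. The point $\varphi(x)$ has order $m$, as its coordinates of type (a) show.

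Apply Proposition~\ref{prop:perucca} over $\Q$, with $K'=L(y)$, to the dense point $(c,\mathbf p)$ and the torsion point $(x,1)$ of $E^6\times\Gm^{d-16}$. At almost all of the resulting places, and for every $\ell\in\Sigma$, the order of $\mathbf p$ is prime to $\ell$. By the proof of Lemma~\ref{lem:admissible}, the order of $R$ has $\ell$-adic valuation $v_\ell(m)$. So $m$ is locally admissible for $P$.
\end{proof}

\end{document}
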